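\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Wo}{\mathring{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We consider two-dimensional diffusions whose coefficients depend on one
non-negative component. Dareiotis and Ekstr\"om proved a density symmetry for
such processes under smoothness, growth and boundary conditions. We show that,
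once it is written in terms of an explicit reflection of the state space, the
symmetry needs only local integrability of the coefficients. The correlation may
be state dependent or perfect, killing is allowed, and the boundary may be
absorbing, reflecting or sticky. We give necessary and sufficient conditions for
the dual process to solve an equation of the original type, for a transition
density to exist, and for it to be continuous and bounded. We also find the exact
rate at which the density explodes at the boundary.
\end{abstract}

\title[Density symmetries with measurable coefficients]{Density symmetries for 2-D
diffusions with measurable coefficients: sharp criteria and boundary rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X=(Y,Z)$ solve
\begin{equation}\label{system}
\left\{\begin{aligned}
dY_t&=\beta_1(Y_t)\,dt+\sigma_1(Y_t)\,dV_t\\
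dZ_t&=\beta_2(Y_t)\,dt+\sigma_2(Y_t)\,dW_t,
\end{aligned}\right.
\end{equation}
where $Y\ge0$ and the Brownian motions $V$ and $W$ have correlation $\lambda$. In
financial models $Z$ is a log-price and $Y$ is a variance or a short rate. The
density $p(t,x,x')$ of $X_t$, given $X_0=x$, is often unbounded near the boundary,
which makes the forward equation hard to use. For $Y$ alone the remedy is
classical: its transition density is symmetric with respect to the speed measure
$\mu(y)\,dy$, see \cite[Section 4.11]{IM}, so one may solve a backward equation
instead.

Dareiotis and Ekstr\"om \cite[Theorem 2.1]{DE} carried this over to
\eqref{system}. They showed that $X$ is in duality, with respect to
$\mu(y)\,dy\,dz$, with the solution of a system in which $\beta_2$ is replaced by
another drift. They assume continuous coefficients, Yamada--Watanabe and linear
growth conditions for $Y$, a constant $\lambda\in(-1,1)$, and that
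$h=\lambda\sigma_2/\sigma_1$ is $C^1$ with prescribed behaviour at zero. The last
condition excludes a CIR short rate correlated with an asset of constant
volatility, see \cite[Remark 2.3]{DE}. Their pointwise symmetry
\cite[Corollary 2.2]{DE} assumes in addition that jointly continuous densities
exist, and the rate of explosion is left undetermined.

Here we remove these assumptions. With $H'=h$ and $R(y,z)=(y,2H(y)-z)$, the
symmetry takes the form
\begin{equation}\label{sym}
\mu(y)\,p(t,x,x')=\mu(y')\,p(t,Rx',Rx),\qquad x=(y,z),\quad x'=(y',z'),
\end{equation}
which involves no second process. As an identity of measures it holds under local
integrability alone (Theorem~\ref{thm:sym}). The formulation with a modified drift
fails in this generality, and Proposition~\ref{prop:dual} says exactly when it is
available. Theorem~\ref{thm:ac} characterizes the starting points from which $X_t$
has a density. If it has one from every point, then \eqref{sym} holds everywhere,
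$p/\mu(y')$ is automatically continuous off $\{y=y'\}$, and the boundary rate can
be read off (Theorem~\ref{thm:dens}). Finally, Theorem~\ref{thm:cont} gives a
necessary and sufficient condition for regularity on $\{y=y'\}$ as well.

Several earlier ideas enter. Behind Theorem~\ref{thm:sym} is the principle that
additive functionals of zero energy of a symmetric diffusion are even under time
reversal, see Lyons and Zheng \cite{LZ} and Fitzsimmons \cite{Fi}; we give a
direct proof. Densities of integral functionals and occupation times have been
studied, mainly for Brownian motion, in \cite{Bo,DS,Li}. Logarithmic conditions
like that of Theorem~\ref{thm:cont} go back, for smooth coefficients, to Kusuoka
and Stroock \cite{KS}. Our measure of non-degeneracy $\omega$ extends one used by
Wei \cite{Wei} for continuous shear flows on the torus. We use his semigroup bound
and, like him, estimate $\omega$ through a logarithmic derivative. Boundary
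regularity for the backward Heston equation is treated in \cite{AT,Lo}, and kernel
bounds for a model operator on the half-space in \cite{NS}. We are not aware of
earlier necessary and sufficient conditions for the class \eqref{system}.

The proofs start with a Fourier transform in the variable $z-H(y)$. This turns the
generator into a Sturm--Liouville operator with a complex distributional
potential, whose bilinear form is symmetric. The key estimate,
Lemma~\ref{lem:cross}, shows that each non-degenerate interval crossed by $Y$
contributes one negative power of the frequency to the Fourier--Laplace transform
of the law, however rough the coefficients are.

We close with some notation. We set $D=(0,\infty)\times\R$ and always write
$x=(y,z)$, $x'=(y',z')$. For a bounded open interval $J$, $W(J)$ is the space of
absolutely continuous complex functions on $\bar J$ with derivative in $L_2(J)$,
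and $\Wo(J)$ consists of those that vanish at the endpoints. The norm in $L_2$ of
Lebesgue measure is $\|\cdot\|_2$. The constant $C$ may change from line to line.

\section{Formulation of the main results}

Let $\beta_i,\sigma_i,\lambda,c$ be Borel functions on $[0,\infty)$ with
$|\lambda|\le1$, $c\ge0$, and $\sigma_1>0$ on $(0,\infty)$. The function $c$ is a
killing (or discount) rate. Put $a_{ii}=\sigma_i^2/2$ and, on $(0,\infty)$,
\[
a_{12}=\frac{\lambda\sigma_1\sigma_2}{2},\qquad
h=\frac{\lambda\sigma_2}{\sigma_1},\qquad \gamma=(1-\lambda^2)a_{22}.
\]
We also put $\gamma(0)=a_{22}(0)$. The scale function $s$ and the speed density
$\mu$ are given by
\[
s'(y)=\exp\Big(-\int_1^y\frac{\beta_1}{a_{11}}\Big),\qquad \mu=\frac1{a_{11}s'}.
\]

\begin{assumption}\label{as}
\begin{itemize}
\item[(i)] $(1+|\beta_1|)/a_{11}$ is locally integrable on $(0,\infty)$.
\item[(ii)] Either $E=(0,\infty)$ and $m=\mu\,dy$; or $E=[0,\infty)$, $s(0+)$ is
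finite and $m=\mu\,dy+m_0\delta_0$ with $m_0\in[0,\infty)$.
\item[(iii)] $1+c+|\beta_2|+\sigma_2^2$ is $m$-integrable on compact subsets of $E$.
\end{itemize}
\end{assumption}

This assumption is in force throughout. We let $Y$ be the regular diffusion on $E$
with generator $\frac{d}{dm}\frac{d}{ds}$, run until the time $\zeta$ at which it
leaves $E$. While positive, it solves the first equation of \eqref{system}. The
case $0\notin E$ covers inaccessible and absorbing boundaries, and the case
$0\in E$ covers instantaneous ($m_0=0$) and sticky reflection. The second equation
is understood as
\[
dZ_t=\beta_2(Y_t)\,dt+1_{\{Y_t>0\}}(\lambda\sigma_2)(Y_t)\,dV_t
+\sqrt{2\gamma(Y_t)}\,dB_t,
\]
with a Brownian motion $B$ independent of $Y$. Condition (i) is the usual
Engelbert--Schmidt condition. By the occupation formula, (iii) is needed for $Z$
and $\int c(Y)\,dt$ to be defined. We set
\[
\Delta_t=1_{\{t<\zeta\}}\exp\Big(-\int_0^tc(Y)\Big),\qquad
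P_tf(x)=\E_x[\Delta_tf(X_t)],\qquad \fm(dx)=m(dy)\,dz.
\]
Since $(h^2/s')\,dy=\lambda^2a_{22}\mu\,dy$, the Cauchy--Schwarz inequality shows
that $h$ is locally integrable on $E$. Let $H$ be a primitive of $h$, and let
\[
R(y,z)=(y,2H(y)-z).
\]
This is an involution of $E\times\R$ that preserves $\fm$.

\begin{theorem}\label{thm:sym}
For all $t>0$ and Borel functions $f_1,f_2\ge0$,
\begin{equation}\label{dual}
\int f_1\,P_tf_2\,d\fm=\int (f_2\circ R)\,P_t(f_1\circ R)\,d\fm .
\end{equation}
In particular, if $X_0$ has any Lebesgue density $\rho$ on $D$, then the measure
$\E[\Delta_t;X_t\in\cdot\,]$ has on $D$ the density
\begin{equation}\label{q}
q(t,x)=\mu(y)\,P_t\Big(\frac{\rho}{\mu}\circ R\Big)(Rx).
\end{equation}
\end{theorem}

Thus the forward problem is solved by the backward semigroup of $X$ itself.
Formula \eqref{q} is the formula of \cite{DE}, with their dual process replaced by
$RX$.

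\begin{proposition}\label{prop:dual}
Let $\tilde\beta_2$ be locally $m$-integrable on $E$, let $\tilde P_t$ be defined
like $P_t$ with $\tilde\beta_2$ in place of $\beta_2$, and put
$\vartheta=(\beta_2+\tilde\beta_2)/2$. Then
$\int f_1P_tf_2\,d\fm=\int f_2\tilde P_tf_1\,d\fm$ for all $t>0$ and $f_1,f_2\ge0$
if and only if, for almost every $y>0$,
\begin{equation}\label{theta}
(a_{12}\mu)(y)=\begin{cases}\mathrm{const}+\int_1^y\vartheta\,dm&\text{if }0\notin E,\\[2pt]
\int_{[0,y]}\vartheta\,dm&\text{if }0\in E.\end{cases}
\end{equation}
In that case $\tilde P_t$ is the transition function of $RX$, and
\begin{equation}\label{tilde}
\tilde\beta_2=2a_{11}h'+2\beta_1h-\beta_2\quad\text{a.e. on }(0,\infty).
\end{equation}
\end{proposition}

\begin{remark}
These results contain \cite[Theorem 2.1]{DE}. Under the assumptions made there,
$\vartheta=a_{11}h'+\beta_1h$ is continuous on $[0,\infty)$ and
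$(a_{12}\mu)'=(h/s')'=\vartheta\mu$. If $\beta_1(0)=0$ or $s(0+)=-\infty$, take
$E=(0,\infty)$. Otherwise the bound $a_{11}\le Cy$ near zero gives $1/s'(0+)=0$,
and $(1/s')'=\beta_1\mu$ gives $\int_0^1\mu<\infty$. The same bound and the
occupation formula show that the semimartingale local time of $Y$ at zero, which
equals $2\beta_1(0)\int1_{\{Y=0\}}dt$, vanishes. So $E=[0,\infty)$ and $m_0=0$. As
$\beta_1h$ is continuous, $h$ is bounded near zero, whence $(a_{12}\mu)(0+)=0$ and
\eqref{theta} holds.

In the arXiv version of \cite{DE} the last term of \eqref{tilde} is printed as
$+\beta_2$. The case $\sigma_2=0$, $\beta_2=1$ shows that the sign must be minus.
\end{remark}

We turn to deterministic starting points. Let $J$ be a non-empty, relatively open
interval of $E$ with compact closure in $E$. Define
\[
\omega(J)=\int_J\gamma\,dm+\inf_{k,l\in\R}\int_J\Big|(a_{12}\mu)(y)
-\int_{J\cap[0,y]}(\beta_2-k)\,dm-l\Big|^2s'(y)\,dy,
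\]
where only $l=0$ is allowed if $0\in J$, and let
\[
S=\{y\in E:\ \omega(J)>0\text{ for all }J\ni y\}.
\]
The set $S$ is closed in $E$. If \eqref{theta} holds for some $\vartheta$, then
$y\notin S$ means that, $m$-a.e. near $y$, $\gamma=0$ and $\beta_2-\vartheta$ is
constant. Let $T_S=\inf\{t\ge0:Y_t\in S\}$.

\begin{theorem}\label{thm:ac}
Let $t>0$ and $x\in E\times\R$. The absolutely continuous part of $P_t(x,\cdot)$
with respect to $\fm$ is $\E_x[\Delta_t;X_t\in\cdot\,,T_S<t]$. The singular part is
carried by a curve $z'=H(y')+\mathrm{const}$. Moreover, $P_t(x,\cdot)\ll\fm$ if and
only if $y\in S$.
\end{theorem}

For the boundary rate we use a weight $w$. If $0\in E$, let $w=1$. If $0\notin E$,
let $w=1$ and $w_1=|s|$ when $s(0+)=-\infty$, and let $w=w_1=s-s(0+)$ otherwise.

\begin{theorem}{\bf (Symmetry of densities.)}\label{thm:dens}
Suppose that $S=E$. Then $P_t(x,dx')=\bar p(t,x,x')\,\fm(dx')$ for all $t>0$ and
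$x\in E\times\R$, where $\bar p$ and the Lebesgue density $p=\mu(y')\bar p$ on $D$
have the following properties.
\begin{itemize}
\item[(i)] $\bar p(t,x,x')=\bar p(t,Rx',Rx)$ everywhere, so that \eqref{sym} holds
on all of $D\times D$.
\item[(ii)] On $\{y,y'\in E,\ y\ne y'\}$, $\bar p$ and all its derivatives in
$(t,z,z')$ are jointly continuous. If $\int\gamma\,dm>0$, then $\bar p>0$ there.
\item[(iii)] Suppose that $0\in E$, or that $0\notin E$ and
\begin{equation}\label{bdry}
\int_0^1|h|\,dy+\int_0^1(1+c+|\beta_2|+\sigma_2^2)\,w_1\,dm<\infty .
\end{equation}
Then for $t>0$, $x\in D$ and $z'\in\R$ the limit
\[
\lim_{y'\downarrow0}\frac{p(t,x,x')}{w(y')\mu(y')}
\]
exists and is finite. It is strictly positive if $\int\gamma\,dm>0$.
\end{itemize}
\end{theorem}

Condition \eqref{bdry} excludes natural boundaries, for which we claim no rate. It
remains to consider $y=y'$. Let $\Lambda(J)$ be the principal eigenvalue of $Y$ in
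$J$, that is, the infimum of $\int a_{11}|\psi'|^2\mu\,dy\big/\int\psi^2dm$ over
absolutely continuous $\psi\ne0$ on $E$ that vanish outside $J$.

\begin{theorem}\label{thm:cont}
Let $O=(0,\infty)$ or $O=E$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $t>0$ and compact $K\subset O$ there is $C$ such that
$P_t(x,\cdot)\le C\fm$ on $K\times\R$ for all $x\in K\times\R$.
\item[(b)] For $y\in O$, $P_t(x,\cdot)$ has an $\fm$-density which, along with all
its derivatives in $(t,z,z')$, is jointly continuous on
$\{t>0,\ y\in O,\ y'\in E\}$ and bounded when $(t,y,y')$ stays in a compact subset.
\item[(c)] For every $\varepsilon>0$ and compact $K\subset O$,
\begin{equation}\label{log}
\inf_{J\subset K}\omega(J)\,e^{\varepsilon\Lambda(J)}>0 .
\end{equation}
\end{itemize}
If $\sup|\lambda|<1$ and $\beta_2$ is locally bounded on $O$, they are also
equivalent to
\begin{itemize}
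\item[(d)] For every $t>0$, $P_t$ has a continuous $\fm$-density on $(O\times\R)^2$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:log}
In the setting of \cite{DE}, condition (c) with $O=(0,\infty)$ is therefore
necessary and sufficient for the hypothesis of \cite[Corollary 2.2]{DE} to hold at
all times. It is satisfied whenever $\gamma$ is locally bounded away from zero on
$O$, since then $C\omega(J)\ge m(J)\ge1/(C\Lambda(J))$. If $\sigma_1$ is continuous
and $O=(0,\infty)$, then $\Lambda(J)$ is locally comparable to $|J|^{-2}$, and (c)
says that $|J|^2\log\omega(J)\to0$ as $|J|\to0$, locally uniformly. For instance,
with $\lambda=\beta_2=0$ and $\sigma_2=\exp(-|y-1|^{-\delta})$, densities exist for
all $\delta>0$, but they are continuous at all times only for $\delta<2$.
\end{remark}

In both examples below, $\beta_1=a-by$ and $\sigma_1=\sigma\sqrt y$ with
$a,\sigma>0$. Here $\mu$ is a multiple of $y^{2a/\sigma^2-1}e^{-2by/\sigma^2}$, and
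$0\in E$, with $m_0=0$, exactly when $2a<\sigma^2$.

\begin{example}{\bf (The Heston model.)}
Let $\sigma_2=\sqrt y$, $\beta_2=-y/2$, $c=0$, and let $\lambda$ be constant. Then
$R(y,z)=(y,2\lambda y/\sigma-z)$ and $\vartheta=\lambda(a-by)/\sigma$. Hence $S=E$,
except that $S=\emptyset$ when $|\lambda|=1$ and $2\lambda b=\sigma$. For
$|\lambda|<1$, the density is asymptotic to a positive multiple of
$(y')^{2a/\sigma^2-1}$ as $y'\downarrow0$.
\end{example}

\begin{example}{\bf (A correlated short rate.)}
Let $\sigma_2=v>0$, $\beta_2=y-v^2/2$, $c=y$, and let $0<|\lambda|<1$ be constant.
This is the case left out in \cite[Remark 2.3]{DE}. All four theorems apply, with
$R(y,z)=(y,4\lambda v\sqrt y/\sigma-z)$ and $O=S=E$. The discounted density
satisfies \eqref{sym}, is continuous, and has exact order $(y')^{2a/\sigma^2-1}$ at
the boundary. On the other hand, $a_{12}\mu$ has order $y^{2a/\sigma^2-1/2}$. So if
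$4a\le\sigma^2$, then \eqref{theta} fails and no choice of $\tilde\beta_2$ gives a
dual process.
\end{example}

\section{Proofs of Theorem \ref{thm:sym} and Proposition \ref{prop:dual}}

We first pass to natural scale and remove the boundary. If $0\notin E$, let
$I=s(E)$, $\pi=s^{-1}$, and give $I$ the image of $m$ under $s$. If $0\in E$,
normalize $s(0)=0$, let $I=(-s(\infty),s(\infty))$, $\pi(r)=s^{-1}(|r|)$, and give
$I$ the sum of the images of $m$ under $s$ and $-s$. In both cases $I$ is open, and
we may take $Y=\pi(N)$, where $N$ is the diffusion in natural scale on $I$ with
this speed measure, killed on leaving $I$ and independent of $B$. We keep the
letters $m$, $\beta_2,\gamma,c,H$ and $S$ for the new speed measure, the
compositions with $\pi$, and $\pi^{-1}(S)$. Primes on functions now denote
derivatives in $r\in I$. The function $g=H'$ is $(a_{12}\mu)\circ\pi$, multiplied
by $\operatorname{sgn}r$ if $0\in E$. It is locally square integrable by
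Assumption~\ref{as}(iii). The martingale part of $s(Y)$ is $\int dN$ or
$\int\operatorname{sgn}(N)\,dN$, respectively, and so
\[
dZ=\beta_2(N)\,dt+g(N)\,dN+\sqrt{2\gamma(N)}\,dB .
\]

From now on $J$ and $L$ are open intervals with compact closure in $I$, and
$\tau_J$ is the exit time of $N$ from $J$. We use the following classical facts,
see \cite{IM} and \cite[Chapter II]{BS}. On $[0,\zeta)$, $N$ is a local martingale
with jointly continuous local times $\ell^r_t$ such that
\begin{equation}\label{occ}
\int_0^tf(N)\,dt'=\int f(r)\ell_t^r\,m(dr),\qquad
\int_0^tf(N)\,d\langle N\rangle=2\int f(r)\ell^r_t\,dr .
\end{equation}
If $F''$ is a measure, the It\^o--Tanaka formula reads
\[
F(N_t)=F(N_0)+\int_0^tF'(N)\,dN+\int\ell_t^r\,F''(dr).
\]
For $J=(r_-,r_+)$ and $r,v\in J$,
\begin{equation}\label{green}
\E_r\ell^v_{\tau_J}=(r\wedge v-r_-)(r_+-r\vee v)/|J|\le|J|/4 .
\end{equation}
The function $G_1(r,r')=\E_r\int_0^\zeta e^{-t}d\ell^{r'}_t$ is finite and
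continuous. The process $N$ has a strictly positive transition density with respect
to $m$, also when killed on leaving an interval. It immediately visits both sides
of its starting point, and hitting times of points have no atoms in $(0,\infty)$.

For $\xi\in\R$ put
\begin{gather*}
U_t=Z_t-Z_0-H(N_t)+H(N_0),\qquad M_t=\Delta_te^{i\xi U_t},\\
T^\xi_tf(r)=\E_r[M_tf(N_t)],\qquad T_t^{\xi,J}f(r)=\E_r[M_tf(N_t);t<\tau_J].
\end{gather*}
We introduce the real distribution $\nu=\beta_2m-g'$ and a \emph{symmetric}
bilinear form:
\begin{gather*}
\nu(\psi)=\int\beta_2\psi\,dm+\int g\psi'\,dr,\\
\cE_\xi(\phi,\psi)=\int\phi'\psi'\,dr+\int(c+\xi^2\gamma)\phi\psi\,dm-i\xi\,\nu(\phi\psi).
\end{gather*}
The form is bounded on $W(J)\times\Wo(J)$, and for $\phi\in\Wo(J)$,
\begin{equation}\label{sector}
\re\cE_\xi(\phi,\bar\phi)\ge\|\phi'\|_2^2+\xi^2\!\int\gamma|\phi|^2dm,\qquad
|\im\cE_\xi(\phi,\bar\phi)|\le C_J|\xi|\,\|\phi'\|_2^2 .
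\end{equation}
So $\cE_\xi$ on $\Wo(J)$ defines an m-sectorial operator $A_\xi$ in $L_2(J,m)$
whose domain is dense in $\Wo(J)$. The semigroup $e^{-tA_\xi}$ is holomorphic and
contractive in a sector of angle at least $1/(C(1+|\xi|))$, see
\cite[Sections VI.2 and IX.1]{Ka}. In particular it maps $L_2(J,m)$ boundedly into
$\Wo(J)$ for $t>0$, and by Cauchy's estimates,
\begin{equation}\label{analytic}
\|A_\xi^je^{-tA_\xi}\|\le C_j\,t^{-j}(1+|\xi|)^j\,\|e^{-tA_\xi/2}\|.
\end{equation}

\begin{lemma}\label{lem:FK}
Let $\re\alpha>0$ and let $f$ be bounded and Borel. For any prescribed values at
the endpoints of $J$ there is $\phi\in W(J)$ with
\begin{equation}\label{weak}
\cE_\xi(\phi,\psi)+\alpha\int\phi\psi\,dm=\int f\psi\,dm\qquad\text{for all }\psi\in\Wo(J).
\end{equation}
Every solution satisfies, for $r\in J$ and $\tau=\tau_J$,
\[
\phi(r)=\E_r\Big[e^{-\alpha\tau}M_\tau\phi(N_\tau)+\int_0^\tau e^{-\alpha t}M_tf(N_t)\,dt\Big].
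\]
Moreover, for $t>0$, $T_t^{\xi,J}f$ is the continuous version of $e^{-tA_\xi}f$.
\end{lemma}

\begin{proof}
Existence follows from \eqref{sector} and the Lax--Milgram lemma. Put
$F=e^{-i\xi H}\phi$. Testing \eqref{weak} with $e^{-i\xi H}\psi$ gives
\[
F''=(\xi^2g^2F-2i\xi gF')\,dr
+\big((\alpha+c+\xi^2\gamma-i\xi\beta_2)F-e^{-i\xi H}f\big)\,dm,
\]
which is a finite measure on $J$. By the It\^o--Tanaka formula and \eqref{occ}, the
finite variation part of $e^{-\alpha t}\Delta_te^{i\xi Z_t}F(N_t)$ on $[0,\tau]$ is
the integral of $e^{-\alpha t}\Delta_te^{i\xi Z_t}$ against
$\int\ell^r_t\,\Theta(dr)$, where
\begin{align*}
\Theta&=F''+(2i\xi gF'-\xi^2g^2F)\,dr-(\alpha+c+\xi^2\gamma-i\xi\beta_2)F\,dm\\
&=-e^{-i\xi H}f\,dm .
\end{align*}
Hence $e^{-\alpha t}M_t\phi(N_t)+\int_0^te^{-\alpha t'}M_{t'}f(N_{t'})\,dt'$, stopped
at $\tau$, is a bounded martingale. This gives the representation.

Now let $f$ be in the domain of $A_\xi$ and fix $r\in J$. The functions
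$t\mapsto T_t^{\xi,J}f(r)$ and $t\mapsto(e^{-tA_\xi}f)(r)$ are bounded and right
continuous. Taking $\phi=(\alpha+A_\xi)^{-1}f$ above, we see that they have the same
Laplace transform, so they coincide. For fixed $t>0$, both are integrals of $f$
against finite complex measures on $J$. Since the domain of $A_\xi$ is uniformly
dense in $C_0(J)$, these measures are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
As $\cE_\xi$ is symmetric, the resolvent of $A_\xi$, and hence its semigroup, is
symmetric for the bilinear pairing $\int f_1f_2\,dm$. Using Lemma~\ref{lem:FK} and
letting $J\uparrow I$, we get $\int f_1T^\xi_tf_2\,dm=\int f_2T^\xi_tf_1\,dm$ for
$f_1,f_2\in C_c(I)$. Since $\xi$ is arbitrary, the measure
\begin{equation}\label{Pi}
m(dr)\,\E_r[\Delta_t;\,N_t\in dr',\,U_t\in du]\quad\text{is symmetric in }(r,r').
\end{equation}
Applying $\pi$, we find that
$\Pi(dy,dy',du)=m(dy)\E_y[\Delta_t;Y_t\in dy',U_t\in du]$ is symmetric in $(y,y')$.
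Use the coordinates $(y,v)$ with $v=z-H(y)$, in which $\fm=m(dy)\,dv$ and
$R(y,v)=(y,-v)$. The substitution $v'=-v-u$ gives
\begin{align*}
\int f_1P_tf_2\,d\fm&=\iint f_1(y,v)f_2(y',v+u)\,dv\,d\Pi\\
&=\iint f_2(y',-v')f_1(y,-v'-u)\,dv'\,d\Pi .
\end{align*}
By the symmetry of $\Pi$, this is the right-hand side of \eqref{dual}. For
\eqref{q}, take $f_1=1_D\,\rho/\mu$ and use that $R$ preserves $\fm$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Condition \eqref{theta} says that $H''=\vartheta m$ on $I$. If it holds, then
$dH(N)=g(N)\,dN+\vartheta(N)\,dt$, and therefore
\[
d(2H(N)-Z)=\tilde\beta_2(N)\,dt+g(N)\,dN-\sqrt{2\gamma(N)}\,dB .
\]
So $RX$ has transition function $\tilde P_t$, and the duality is \eqref{dual}.
Differentiating \eqref{theta} in $y$ gives \eqref{tilde}.

Conversely, assume the duality. By \eqref{dual},
$\tilde P_tf=(P_t(f\circ R))\circ R$ $\fm$-a.e., and both operators respect
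$\fm$-null sets. Hence, from a common absolutely continuous initial law, $RX$ and
the solution with drift $\tilde\beta_2$ have the same law up to $\zeta$. (The weight
$\Delta_t$ is the same positive functional of $Y$ for both.) Given $Y$, the
increments of their second components are Gaussian. Equating the means yields
\[
H(N_t)-H(N_0)=\int_0^tg(N)\,dN+\int_0^t\vartheta(N)\,dt'.
\]
If $H_1''=\vartheta m$, it follows that $(H-H_1)(N)$ is a local martingale under
$\bP_r$ for some $r$. Stopping at $\tau_J$ for all $J\ni r$ shows that $H-H_1$ is
affine.
\end{proof}

\section{Proofs of Theorems \ref{thm:ac} and \ref{thm:dens}}

For a linear functional $Q$ on $\Wo(L)$, let $\|Q\|_L$ be the supremum of
$|Q(\psi)|$ over real $\psi\in\Wo(L)$ with $\|\psi'\|_2\le1$. Put
\[
\omega_k(L)=\int_L\gamma\,dm+\|\nu-km\|_L^2,\qquad \omega(L)=\min_{k\in\R}\omega_k(L).
\]
This is increasing in $L$. The norm $\|\nu-km\|_L$ is the $L_2$-distance from a
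primitive of $\nu-km$ to the constants. So $\omega(L)$ equals the quantity
$\omega(\pi(L))$ of Section~2 if $\pi$ is injective on $L$, and twice that quantity
if $0\in E$ and $L=-L$. In particular, $r\in S$ if and only if $\omega(L)>0$ for
all $L\ni r$.

\begin{lemma}\label{lem:conc}
For $r\in L$, $k\in\R$ and $t>0$,
\[
\E_r|U_{t\wedge\tau_L}-k(t\wedge\tau_L)|^2\le3|L|\,\omega_k(L).
\]
\end{lemma}

\begin{proof}
Let $F\in\Wo(L)$ satisfy $\int F'\psi'\,dr=(\nu-km)(\psi)$ for all $\psi\in\Wo(L)$.
Then $\|F'\|_2=\|\nu-km\|_L$ and $(F-H)''=(k-\beta_2)m$. By the It\^o--Tanaka
formula, for $t\le\tau_L$,
\[
U_t-kt=F(N_0)-F(N_t)+\int_0^tF'(N)\,dN+\int_0^t\sqrt{2\gamma(N)}\,dB .
\]
We have $|F(N_0)-F(N_t)|^2\le|L|\omega_k(L)$. By \eqref{occ} and \eqref{green}, the
stopped martingale has second moment at most $|L|\omega_k(L)/2$.
\end{proof}

From now on $\alpha=1+i\theta$ with $\theta\in\R$, and
\[
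Q=(\alpha+c+\xi^2\gamma)m-i\xi\nu .
\]
A \emph{solution} on $J$ means a function satisfying \eqref{weak} with $f=0$, that
is, $\int\phi'\psi'\,dr+Q(\phi\psi)=0$. The modulus of a solution is convex, because
Lemma~\ref{lem:FK} gives $|\phi(r)|\le\E_r|\phi(N_{\tau_L})|$ for $r\in L\subset J$.

\begin{lemma}\label{lem:cross}
Let $\bar L\subset J=(r_-,r_+)$, and let $\phi$ be a solution on $J$ with $|\phi|$
non-decreasing. Then
\[
(1+\|Q\|_L)\,|\phi(r_-)|\le C\,|\phi(r_+)|,
\]
where $C$ depends only on $L$ and $J$. If $|\phi|$ is non-increasing, the same holds
with $r_-$ and $r_+$ interchanged. Moreover, there are $k_L\in\R$ and $C_L$ such that
for all $\theta,\xi$,
\begin{align}
1+|\theta-k_L\xi|&\le C_L(1+\|Q\|_L),\label{low1}\\
1+|\theta|+|\xi|&\le C_L(1+\|Q\|_L)\qquad\text{if }\omega(L)>0.\label{low2}
\end{align}
\end{lemma}

\begin{proof}
Let $\varrho=|\phi|$. We may assume $\varrho(r_-)>0$, and we put
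$\Gamma=\varrho(r_+)/\varrho(r_-)\ge1$ and $\eta=\phi'/\phi=\eta_1+i\eta_2$. Testing
the equation with $\psi/\phi$ gives
\begin{equation}\label{riccati}
Q(\psi)=\int(\eta^2\psi-\eta\psi')\,dr,\qquad\psi\in\Wo(J).
\end{equation}
Fix $\chi\in C^1_c(J)$ with $0\le\chi\le1$ and $\chi=1$ on $L$. By convexity,
$0\le\varrho'\le C\varrho(r_+)$ on $\operatorname{supp}\chi$. Since
$\eta_1=\varrho'/\varrho$,
\[
\int_{\operatorname{supp}\chi}\eta_1^2\,dr\le C\varrho(r_+)\int_J\frac{\varrho'}{\varrho^2}\,dr\le C\Gamma .
\]
As $\re Q(\chi)\ge0$, the real part of \eqref{riccati} yields
\[
\int\eta_2^2\chi\,dr\le\int(\eta_1^2\chi-\eta_1\chi')\,dr\le C\Gamma .
\]
Thus $\int_L|\eta|^2dr\le C\Gamma$, and \eqref{riccati} gives $\|Q\|_L\le C\Gamma$.
The non-increasing case is the mirror image.

Next fix $\psi\in\Wo(L)$ that is positive on $L$. We have
\[
\im Q(\psi)=\theta\int\psi\,dm-\xi\nu(\psi),\qquad
\re Q(\psi)\ge\xi^2\int\gamma\psi\,dm .
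\]
The first relation gives \eqref{low1}. If $\int_L\gamma\,dm>0$, the second relation
and \eqref{low1} give \eqref{low2}. If $\int_L\gamma\,dm=0<\omega(L)$, then $m$ and
$\nu$ are linearly independent on $\Wo(L)$, so that
$|\theta|+|\xi|\le C\|\theta m-\xi\nu\|_L\le C\|Q\|_L$.
\end{proof}

Suppressing $\theta$ and $\xi$ from the notation, we define
\[
G(r,r')=\E_r\int_0^\zeta e^{-\alpha t}M_t\,d\ell_t^{r'} .
\]
Then $|G|\le G_1$, and by \eqref{occ},
\begin{equation}\label{laplace}
\int_0^\infty e^{-\alpha t}T_t^\xi f(r)\,dt=\int G(r,r')f(r')\,m(dr'),\qquad f\in C_c(I).
\end{equation}
For $J=(r_-,r_+)$ let
$\phi_\pm(r)=\E_r[e^{-\alpha\tau_J}M_{\tau_J};N_{\tau_J}=r_\pm]$. By
Lemma~\ref{lem:FK}, these are solutions on $J$.

\begin{lemma}\label{lem:G}
The function $G$ is continuous in $r'$, and jointly continuous on $\{r\ne r'\}$. If
$L_1,\dots,L_n$ have disjoint closures lying strictly between $r$ and $r'$, then
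\begin{equation}\label{product}
|G(r,r')|\le C\prod_{j=1}^n(1+\|Q\|_{L_j})^{-1},
\end{equation}
with $C$ independent of $\theta,\xi$ and locally uniform in $(r,r')$.
\end{lemma}

\begin{proof}
Let $b_t\in[-1,1]$ be the real or the imaginary part of $e^{-i\theta t}M_t$. By the
continuity of the local times and Fatou's lemma, the two functions
$r'\mapsto\E_r\int_0^\zeta e^{-t}(1\pm b_t)\,d\ell^{r'}_t$ are lower semicontinuous.
Their sum $2G_1(r,\cdot)$ is continuous, so both are continuous, and hence so is
$G(r,\cdot)$.

For $r\in J$ and $r'\notin\bar J$, the strong Markov property gives
$G(r,r')=\sum_\pm\phi_\pm(r)G(r_\pm,r')$. This proves joint continuity, and shows
that $G(\cdot,r')$ is a solution on $J$. If $v$ lies between $r$ and $r'$ and $T_v$
is its hitting time, then also
\begin{equation}\label{pass}
G(r,r')=\E_r[e^{-\alpha T_v}M_{T_v};T_v<\zeta]\,G(v,r').
\end{equation}
So $|G(r,r')|$ increases as $r$ moves towards $r'$. Now apply
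Lemma~\ref{lem:cross} on disjoint neighbourhoods of the $\bar L_j$, one after the
other, and use $|G|\le G_1$ at the end.
\end{proof}

For $r\ne r'$ and $t\in\R$ put
\[
\hat\kappa(t,r,r',\xi)=\frac1{2\pi}\int_\R e^{\alpha t}G(r,r')\,d\theta .
\]
By \eqref{product} with $n=2$ and \eqref{low1}, the integral converges absolutely
and is continuous in $(t,r,r')$. Since $T^\xi_tf(r)$ is right continuous in $t$,
inversion of \eqref{laplace} shows that $\hat\kappa=0$ for $t\le0$ and that
\begin{equation}\label{kernel}
T_t^\xi f(r)=\int\hat\kappa(t,r,r',\xi)f(r')\,m(dr'),\qquad t>0,\ f\in C_c(I\setminus\{r\}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
It suffices to study the law of $(N_t,U_t)$ relative to $m\otimes du$. Call two
points \emph{separated} if a point of $S$ lies strictly between them. If $r$ and
$r'$ are separated, use \eqref{product} with $n=3$ and $\omega(L_1)>0$. By
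\eqref{low1}, \eqref{low2} and the Cauchy--Schwarz inequality,
\[
|\hat\kappa(t,r,r',\xi)|\le\frac{Ce^t}{1+|\xi|}\int_\R
\frac{d\theta}{(1+|\theta-k_{L_2}\xi|)(1+|\theta-k_{L_3}\xi|)}\le\frac{Ce^t}{1+|\xi|}.
\]
This is square integrable in $\xi$. Disintegrate
$\E_r[\Delta_t;N_t\in dr',U_t\in du]$ with respect to $m(dr')$. By \eqref{kernel}
and Fubini's theorem, for $m$-a.e. $r'\neq r$ the resulting measure in $u$ has
Fourier transform $\hat\kappa(t,r,r',\cdot)$ almost everywhere. By Plancherel's
theorem we conclude that, for all $r$ and $t>0$ and every $(m\otimes du)$-null set
$A$,
\begin{equation}\label{sep}
\bP_r\big(t<\zeta,\ N_0\text{ and }N_t\text{ are separated},\ (N_t,U_t)\in A\big)=0 .
\end{equation}

Let $A$ be null and $0<t_1<t_2<t$. Since $N$ has an $m$-density, Fubini's theorem
shows that the set of $(v,u)$ with $\bP_v((N_{t-t_2},u+U_{t-t_2})\in A)>0$ is null.
So are its translates in $u$. By \eqref{sep} and the Markov property at $t_1$ and
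$t_2$, the event that $N_{t_1}$ and $N_{t_2}$ are separated and $(N_t,U_t)\in A$ has
probability zero. On $\{T_S<t<\zeta\}$ there are almost surely rational $t_1<t_2<t$
with $N_{t_1},N_{t_2}$ separated, because $N$ immediately visits both sides of
$N_{T_S}\in S$. Hence the part of the law on $\{T_S<t\}$ is absolutely continuous.
If $r\in S$, this is the whole law.

If $r\notin S$, let $I_0$ be the component of $I\setminus S$ containing $r$. Near
each point of $I_0$ we have $\gamma m=0$ and $\nu=km$ for some $k$. This $k$ is
locally constant, and thus constant. By a partition of unity, $\omega_k(L)=0$
whenever $\bar L\subset I_0$, so Lemma~\ref{lem:conc} gives $U_t=kt$ on
$\{t<T_S\wedge\zeta\}$. This event has positive probability, while
$\bP_r(T_S=t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dens}]
Now $\omega(L)>0$ for every $L$. By \eqref{product} and \eqref{low2},
$|G(r,r')|\le C_n(1+|\theta|+|\xi|)^{-n}$ for all $n$, locally uniformly on
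$\{r\ne r'\}$. Therefore
\begin{equation}\label{kappa}
\kappa(t,r,r',u)=\frac1{4\pi^2}\iint e^{\alpha t-i\xi u}G(r,r')\,d\theta\,d\xi
\end{equation}
and all its derivatives in $(t,u)\in\R^2$ are jointly continuous on $\{r\ne r'\}$.
By \eqref{kernel}, $\kappa$ is the $(m\otimes du)$-density of
$\E_r[\Delta_t;N_t\in dr',U_t\in du]$ there. By \eqref{Pi} and continuity, it is
symmetric in $(r,r')$. If $0\in E$, it is also invariant under
$(r,r')\mapsto(-r,-r')$.

For $y\ne y'$ put $u=z'-z-H(y')+H(y)$ and
\begin{equation}\label{fold}
\bar p(t,x,x')=\begin{cases}\kappa(t,s(y),s(y'),u)&\text{if }0\notin E,\\
\sum_\pm\kappa(t,s(y),\pm s(y'),u)&\text{if }0\in E.\end{cases}
\end{equation}
For $y=y'$ take any version depending on $z,z'$ only through $u=z'-z$. (This set
carries mass only at a sticky boundary, where Theorem~\ref{thm:ac} provides the
density.) Since $u$ is unchanged when $(x,x')$ is replaced by $(Rx',Rx)$, we obtain
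(i) and the continuity in (ii).

Suppose that $\int\gamma\,dm>0$, and fix $t>0$ and $r$. Choose non-negative, non-zero
$f_1\in C_c(I\setminus\{r\})$ and $f_2\in C_c^\infty(\R)$ with
$f_1(v)f_2(u)\le\kappa(t,r,v,u)$. The Markov property at time $t$ and \eqref{Pi}
give, for every $J$ and almost every $(r',u)\in(J\setminus\{r\})\times\R$,
\[
\kappa(2t,r,r',u)\ge\E_{r'}[\Delta_tf_1(N_t)f_2(u-U_t);\,t<\tau_J].
\]
The right-hand side is continuous in $(r',u)$, as one sees by writing $f_2$ as a
Fourier integral and using Lemma~\ref{lem:FK}. So the inequality holds for all such
$(r',u)$. If $J$ is large, then with positive probability $t<\tau_J$, $f_1(N_t)>0$
and $\int_0^t\gamma(N)>0$. Given $N$, the variable $U_t$ is then a non-degenerate
Gaussian. Hence $\kappa(2t,r,r',u)>0$, which completes (ii).

If $0\in E$, then (iii) follows from (ii). Let $0\notin E$ and $r_0=\inf I$, and
regard $w,w_1$ as functions on $I$. Let $r'<v<r$. We have
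$\bP_{r'}(T_v<\zeta)=w(r')/w(v)$, and we write $\E^*$ for the expectation
conditioned on this event. Up to $T_v$, the conditioned process is the Doob
transform of $N$ by $w$, which does not depend on $v$. By symmetry, \eqref{pass} and
\eqref{kappa},
\begin{equation}\label{conv}
\frac{\kappa(t,r,r',u)}{w(r')}
=\frac1{w(v)}\,\E^*_{r'}\big[\Delta_{T_v}\,\kappa(t-T_v,v,r,u-U_{T_v})\big].
\end{equation}
The integrand is a bounded continuous function of
$\Xi(r',v)=(T_v,\int_0^{T_v}c(N),U_{T_v})$.

We claim that $\sup_{r'<v}\E^*|\Xi(r',v)|\to0$ as $v\downarrow r_0$. By
\eqref{green}, for $v$ near $r_0$ and $v'<v$,
\[
\E^*_{r'}\ell^{v'}_{T_v}=\frac{w(v')}{w(r')}\,\E_{r'}\ell^{v'}_{T_v\wedge\zeta}\le w_1(v').
\]
The conditioning leaves $N$ unchanged if $r_0=-\infty$, and otherwise adds the drift
$d\langle N\rangle/w(N)$. So by \eqref{occ}, with all integrals taken over $(r_0,v)$,
\[
\E^*|\Xi(r',v)|\le\int(1+c+|\beta_2|)w_1\,dm+3\int|g|\,dr
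+\Big(2\int w_1(g^2dr+\gamma\,dm)\Big)^{1/2}.
\]
Since $|g|\,dr=|h|\,dy$ and $g^2dr+\gamma\,dm=a_{22}\,dm$, the claim follows from
\eqref{bdry}.

For $r'<v'<v$, the vector $\Xi(r',v)$ is distributed as the sum of independent
copies of $\Xi(r',v')$ and $\Xi(v',v)$. By the claim, the laws of $\Xi(r',v)$ are
Cauchy in the Wasserstein distance as $r'\downarrow r_0$. Hence \eqref{conv} has a
finite limit. If $v$ is close to $r_0$, the limit law charges $\{T_v<t\}$, so by
(ii) the limit is positive when $\int\gamma\,dm>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:cont}}

For $L\subset I$ let $\Lambda(L)$ be the infimum of $\|\psi'\|_2^2/\int|\psi|^2dm$
over $\Wo(L)\setminus\{0\}$. It equals $\Lambda(\pi(L))$ if $\pi$ is injective on
$L$, or if $0\in E$ and $L=-L$. We first note that (c) is equivalent to
\begin{equation}\label{log2}
\inf_{L\subset J}\omega(L)e^{\varepsilon\Lambda(L)}>0\quad
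\text{for all }\varepsilon>0\text{ and all }J\text{ with }\bar J\subset\pi^{-1}(O).
\end{equation}
Only the case $0\in O$ and, up to reflection, $L=(-l,l')$ with $0<l<l'$ needs an
argument. Let $L_1=(-l,l)$ and $L_2=(0,l')$. For $\psi\in\Wo(L)$, the function
$\psi_1=\psi(0)(1-|r|/l)^+$ lies in $\Wo(L_1)$ and satisfies
$\|\psi_1'\|_2^2\le2\|\psi'\|_2^2$, while $\psi-\psi_1$ vanishes at $-l$, $0$ and
$l'$. As $m$ is even,
\[
\|\psi\|_{L_2(m)}\le\big(\sqrt2\,\Lambda(L_1)^{-1/2}+(1+\sqrt2)\Lambda(L_2)^{-1/2}\big)\|\psi'\|_2 .
\]
So $\Lambda(L_j)\le16\Lambda(L)$ for one $j$. Since $\omega(L)\ge\omega(L_j)$, the
equivalence follows.

We shall use the following result of Wei \cite[Theorem 1.3]{Wei}. If $A$ is an
m-accretive operator in a Hilbert space and
\[
\Psi(A)=\inf\{\|(A+i\theta)\phi\|:\ \theta\in\R,\ \phi\in\operatorname{Dom}A,\ \|\phi\|=1\},
\]
then $\|e^{-tA}\|\le e^{\pi/2-t\Psi(A)}$ for all $t\ge0$.

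\begin{proposition}\label{prop:decay}
Assume \eqref{log2} and let $\bar J\subset\pi^{-1}(O)$. Then the operators $A_\xi$ on
$J$ satisfy $\|e^{-tA_\xi}\|\le C_{t,n}(1+|\xi|)^{-n}$ for all $t>0$ and all $n$.
\end{proposition}

\begin{proof}
Let $\xi\ne0$ and $\Psi=\Psi(A_\xi)+1$. By Wei's theorem it is enough to show that
$\Psi/\log|\xi|\to\infty$ as $|\xi|\to\infty$. Choose $\theta$ and $\phi$ with
$\|\phi\|_{L_2(m)}=1$ such that $f=(A_\xi+i\theta)\phi$ has norm at most $\Psi$. By
\eqref{sector},
\begin{equation}\label{energy}
\|\phi'\|_2^2+\xi^2\int\gamma|\phi|^2dm\le\Psi .
\end{equation}
Let $\delta=\frac12m(J)^{-1/2}$ and $\varphi=(|\phi|-\delta)^+$. Then
$\|\varphi\|_{L_2(m)}\ge\frac12$, so $\|\varphi'\|_2^2\le4\Psi\int\varphi^2dm$. The
same inequality must hold on at least one component $L$ of $\{|\phi|>\delta\}$, and
then $\Lambda(L)\le4\Psi$.

On $L$ put $\eta=\phi'/\phi$. By \eqref{energy},
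$\int_L|\eta|^2dr+\xi^2\int_L\gamma\,dm\le\Psi/\delta^2$. For real $\psi\in\Wo(L)$,
test the equation for $\phi$ with $\psi/\phi$ and take imaginary parts:
\[
(\theta m-\xi\nu)(\psi)=\im\Big(\int(\eta^2\psi-\eta\psi')\,dr+\int\frac{f\psi}{\phi}\,dm\Big).
\]
Hence $\|\theta m-\xi\nu\|_L\le C\Psi$. Taking $k=\theta/\xi$, we get
$\xi^2\omega(L)\le C\Psi^2$, with $C$ depending only on $J$. By \eqref{log2},
$\xi^2\le C_\varepsilon\Psi^2e^{4\varepsilon\Psi}$ for every $\varepsilon>0$, and
the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Clearly (b) implies (a) and (d).

\emph{(c) implies (b).} Fix $J=(r_-,r_+)$ with $\bar J\subset\pi^{-1}(O)$. For
$r\in J$ we split $T^\xi_t=T_t^{\xi,J}+(T_t^\xi-T_t^{\xi,J})$. We show that each term
has an $m$-kernel whose $t$-derivatives of every order $j\ge0$ are continuous in
$(t,r,r')\in(0,\infty)\times J\times I$ and are $O((1+|\xi|)^{-n})$ for all $n$,
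locally uniformly. Fourier inversion in $\xi$ and \eqref{fold} then give (b).

Let $\delta>0$. Since $e^{-\delta A_\xi}$ maps $L_2(J,m)$ boundedly into $\Wo(J)$,
Lemma~\ref{lem:FK} gives $T_\delta^{\xi,J}f(r)=\int e^\xi_rf\,dm$, where
$r\mapsto e^\xi_r\in L_2(J,m)$ is continuous on $\bar J$ and zero at $r_\pm$. From
$|T_\delta^{\xi,J}f|\le T_\delta^{0,J}|f|$ we get $|e^\xi_r|\le e_r^0$, so the norm
of $e^\xi_r$ is bounded uniformly in $r$ and $\xi$. By the symmetry of the
semigroup, for $t>2\delta$ the kernel of $T^{\xi,J}_t$ is
\[
\int e_r^\xi\,\big(e^{-(t-2\delta)A_\xi}e^\xi_{r'}\big)\,dm,
\]
extended by zero to $r'\notin J$. It has the required properties by
\eqref{analytic} and Proposition~\ref{prop:decay}.

By the strong Markov property and \eqref{laplace}, the Laplace transform of the
second term has the kernel $\sum_\pm\phi_\pm(r)G(r_\pm,r')$. This is continuous on
$J\times I$ by Lemma~\ref{lem:G}. Each $|\phi_\pm|$ is convex and vanishes at one
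endpoint, hence is monotone. Also $\omega(L)>0$ for all $L\subset J$. Applying
Lemma~\ref{lem:cross} on $n$ intervals between $r$ and $r_\pm$, we get
$|\phi_\pm(r)|\le C_n(1+|\theta|+|\xi|)^{-n}$, locally uniformly in $r\in J$. As
$|G|\le G_1$, Laplace inversion as in \eqref{kernel} gives a kernel with the required
properties.

\emph{(a) implies (c).} Fix $t>0$ and $J$ as in \eqref{log2}, and let $L\subset J$.
Since $\int c|\psi|^2dm\le|J|\,\|\psi'\|_2^2\int_Jc\,dm$ on $\Wo(L)$, the lowest
eigenvalue of the self-adjoint operator $A_0$ on $L$ is at most $C_J\Lambda(L)$,
where $C_J$ does not depend on $t$ or $L$. Let $r$ maximize the modulus of a
corresponding eigenfunction. Applying Lemma~\ref{lem:FK} to that eigenfunction, we
get
\[
\E_r[\Delta_t;t<\tau_L]\ge e^{-C_Jt\Lambda(L)}=:\delta .
\]
For $k\in\R$ put $d=(6|J|\omega_k(L)/\delta)^{1/2}$. By Lemma~\ref{lem:conc} and
Chebyshev's inequality,
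\[
\delta/2\le\E_r[\Delta_t;\,t<\tau_L,\ |U_t-kt|\le d]\le P_t(x,A),
\]
where $x=(\pi(r),0)$ and
$A=\{x':y'\in\pi(\bar J),\ |z'-H(y')+H(y)-kt|\le d\}$. By (a), $P_t(x,A)\le Cd$.
Therefore
\begin{equation}\label{nec}
e^{-3C_Jt\Lambda(L)}\le C\,\omega_k(L),
\end{equation}
with $C$ depending only on $t$ and $J$. Minimizing over $k$ and taking
$t=\varepsilon/(3C_J)$ gives \eqref{log2}.

\emph{(d) implies (c)}, under the additional hypotheses. In the preceding argument,
let $k$ minimize $\|(\beta_2-k)m\|_L$. Then $k=\int\beta_2F\,dm/\int F\,dm$, where
$F\in\Wo(L)$ is the positive function with $F''=-m$. So $|k|\le\sup_J|\beta_2|$.
Moreover,
\[
\|\nu-\beta_2m\|_L^2\le\int_Lg^2dr\le C\int_L\gamma\,dm,
\]
because $\sup|\lambda|<1$. The triangle inequality then gives
$\omega_k(L)\le C\omega(L)$. If $d\ge1$, then \eqref{nec} holds by the definition of
$d$. If $d<1$, then $x$ and $A$ lie in a compact set depending only on $t$ and $J$.
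The continuous density is bounded there, and \eqref{nec} follows as before.
\end{proof}

\end{document}
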